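\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[british]{babel}

\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Exactness of the reduction on \'etale modules\\ without finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the reduction of \'etale $(\varphi,\Gamma)$-modules from the noncommutative ring $\Lambda_\ell(N_0)$ of Schneider and Vign\'eras to Fontaine's ring. We replace pseudocompactness in Z\'abr\'adi's exactness theorem by a weak, purely algebraic completeness condition. Under this condition the reduction is exact, has no higher $\Tor$, and is an equivalence of categories. Without any condition it is not exact. We then show that the Schneider--Vign\'eras module $D^0_\ell$ of a principal series of $\GL_n(\Qp)$, $n\geq3$, is never finitely generated, which answers their finiteness question in the negative. Nevertheless, on representations of finite length built from principal series the derived reduction gives an exact functor to finitely generated $(\varphi,\Gamma)$-modules, for every split group with connected centre. For $\GL_3(\Qp)$ so does the ordinary reduction.
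\end{abstract}

\section{Introduction}

\subsection{The reduction map}

Let $G$ be a split reductive group over $\Qp$ with connected centre, and let $P=TN$ be a Borel subgroup. In order to extend Colmez' functor beyond $\GL_2(\Qp)$, Schneider and Vign\'eras \cite{SV} attach to a smooth $p$-power torsion representation $V$ of $P$ a sequence of \'etale $(\varphi,\Gamma)$-modules $D^i_\ell(V)$ over a local ring $\Lambda_\ell(N_0)$. One reaches Fontaine's ring along a surjection $\Lambda_\ell(N_0)\to\Lambda_F(\Zp)$, which is not flat if $\dim N>1$.

Z\'abr\'adi \cite{Z1} proved that this reduction is still exact on pseudocompact \'etale modules and continuous maps, and that the higher $\Tor$-groups vanish if $\varphi$ is continuous. Schneider, Vign\'eras and Z\'abr\'adi (\cite{SVZ}, Thm.\ 8.20) then showed that it is an equivalence on finitely generated \'etale modules. This was carried over to other coefficient rings in \cite{Z2} and to projective limits of finitely generated modules in \cite{EZ}. Related results over commutative rings, again under finiteness assumptions, are in \cite{Mo,Ki}.

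\subsection{The finiteness question}

To apply these theorems to $D^i_\ell(V)$ one has to know something about the size of this module. The main question left open in \cite{SV} is whether it is finitely generated when $V$ is an admissible representation of $G$ of finite length (see \cite{EZ}, \S1.2, and the introduction of \cite{JZ}). Beyond $\GL_2(\Qp)$, a positive answer is known for the Steinberg representation of $\GL_n(\Qp)$ \cite{Z1}. For principal series of $\GL_n(\Qp)$, Ollivier \cite{O} showed that $D^i(V)=0$ for $i\geq n-1$, and Erd\'elyi \cite{E} described the underived module $D(V)$. Breuil \cite{Br} constructed a different functor, and proved that it is exact and takes finitely generated values on representations of finite length built from principal series.

\subsection{Outline of the paper}

In section \ref{sec3} we introduce \emph{weakly complete} modules. The definition involves no topology. It is satisfied by all pseudocompact modules, by all modules complete for the maximal ideal, and by kernels and cokernels of arbitrary linear maps between these. We prove that on weakly complete \'etale modules the reduction is exact and has no higher $\Tor$ (Theorem \ref{main}). We also prove that it is an equivalence onto all derived $p$-complete \'etale modules over Fontaine's ring (Theorem \ref{equiv}). In particular every \'etale module killed by a power of $p$, of whatever size, has a unique weakly complete lift. The statement one would like best, exactness on all \'etale modules, is false as soon as $\dim N>1$ (Proposition \ref{false}).

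In section \ref{sec4} we turn to the modules which come from representations. Let $V$ have finite length, with constituents that are subquotients of principal series.
\begin{itemize}
\item For every $G$, the derived reduction of the Schneider--Vign\'eras complex of $V$ is a finitely generated $(\varphi,\Gamma)$-module placed in degree $0$. It therefore depends exactly on $V$ (Theorem \ref{derived}).
\item For $G=\GL_3(\Qp)$ the ordinary reduction of $D^0_\ell(V)$ is exact in $V$ and has no higher $\Tor$ (Corollary \ref{gl3}).
\item If $V$ is a principal series of $\GL_n(\Qp)$ with $n\geq 3$, then $D^0_\ell(V)$ is not finitely generated (Theorem \ref{big}).
\end{itemize}
So the finiteness question has a negative answer, and the first two statements cannot be obtained from the earlier exactness theorems. The vanishing of $\Tor$ fails for admissible representations of infinite length (Proposition \ref{infinite}). We do not know whether the second statement holds for all $G$, and we prove nothing about supersingular representations.

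\section{Preliminaries and notations}

\subsection{Basic notations}

We keep the setting of \cite{SV,Z1} and identify algebraic groups with their $\Qp$-points. Let $o$ be the ring of integers of a finite extension of $\Qp$, with uniformizer $\pi$ and residue field $k$. For a profinite group $H$ put $\Lambda(H)=o[[H]]$ and $\Omega(H)=k[[H]]$. We write $\Lambda(\Zp)=o[[X]]$.

Let $\Phi^+\supseteq\Delta$ be the positive and the simple roots. Let $N_0\subset N$ be a compact open subgroup which is the product of its intersections with the root subgroups $N_\gamma$, in any order. Let $T_0\subset T$ be the maximal compact subgroup, and put
\[
T_+=\{t\in T\mid tN_0t^{-1}\subseteq N_0\},\qquad P_0=N_0T_0,\qquad P_+=N_0T_+.
\]
The homomorphism $\ell\colon N\to\Qp$ is the sum of the simple root coordinates, normalized by $\ell(N_0\cap N_\alpha)=\Zp$ for $\alpha\in\Delta$. We put $N_1=N_0\cap\Ker(\ell)$ and $d=\dim N_1$. Fix a cocharacter $\xi$ with $\alpha\circ\xi=\mathrm{id}$ for all $\alpha\in\Delta$. Put $\varphi=\xi(p)$, and let $\Gamma$ be an open subgroup of $\xi(\Zp^\times)$.

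\subsection{The ring $\Lambda_\ell(N_0)$}

We abbreviate $\Lambda=\Lambda_\ell(N_0)$ and $\Lambda_F=\Lambda_F(\Zp)$. The latter is the $p$-adic completion of $o[[X]][X^{-1}]$. Let $J$ be the kernel of $\ell\colon\Lambda\to\Lambda_F$. We use the following facts (\cite{SVe} Thm.\ 4.7, \cite{SV}, \cite{SVZ} \S8).

The ring $\Lambda$ is noetherian, local, complete for its maximal ideal $(\pi,J)$, and flat over $\Lambda(N_0)$ on both sides. If $H\subseteq N_1$ is closed and normal in $N_0$, then the elements $h-1$, $h\in H$, generate the same left and right ideal $J(H)$, and $J(N_1)=J$. So $M/J(H)M$ is the module of coinvariants $M_H$. The choice of a simple root gives a section $\iota\colon\Zp\to N_0$ of $\ell$. It extends to a section $\iota\colon\Lambda_F\to\Lambda$ commuting with $\varphi$ and $\Gamma$. Finally, $\Lambda$ is a free right $\varphi(\Lambda)$-module, with a basis given by representatives of $N_0/\varphi N_0\varphi^{-1}$.

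A $\varphi$-module $M$ over $\Lambda$ is \emph{\'etale} if $\Lambda\otimes_{\varphi,\Lambda}M\to M$ is bijective. In this case $\varphi$ is injective on $M$ and
\begin{equation}\label{dec}
M=\bigoplus_{u\in N_0/\varphi^rN_0\varphi^{-r}}u\varphi^r(M)\qquad(r\geq0).
\end{equation}
Kernels, cokernels and extensions of \'etale modules are \'etale. No topology and no finiteness is assumed. The \emph{reduction} $\DD(M)=M/JM$ is an \'etale module over $\Lambda_F$. Everything in section \ref{sec3} holds both for $\varphi$-modules and for $(\varphi,\Gamma)$-modules.

\subsection{A central series}\label{series}

Choose closed subgroups $1=Z_0\subset Z_1\subset\dots\subset Z_d=N_1$, normal in $N_0$, such that $Z_j/Z_{j-1}\cong\Zp$ is central in $N_0/Z_{j-1}$. To do so, adjoin the non-simple root subgroups in order of decreasing height, and then continue in the abelian quotient. Let $z_j$ generate $Z_j$ topologically modulo $Z_{j-1}$, and put $y_j=z_j-1$.

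The element $y_j$ is central and regular in $\Lambda(N_0/Z_{j-1})$, with quotient $\Lambda(N_0/Z_j)$. Hence derived base change to this quotient is the cone of $y_j$. For a $\Lambda(N_0)$-module $A$ write $\Tor_i(A)=\Tor_i^{\Lambda(N_0)}(\Lambda(\Zp),A)$. Taking $d$ successive cones we obtain:
\begin{enumerate}[(a)]
\item If $y_{j+1}$ is injective on $A_{Z_j}$ for all $j<d$, then $\Tor_i(A)=0$ for $i>0$.
\item $\Tor_d(A)=A^{N_1}$.
\item $\dim_k\Tor_i(k)\leq2^d$. The same holds with $N_0$ replaced by an open subgroup and $\Zp$ by the image of this subgroup.
\end{enumerate}
By flatness $\Tor_i^\Lambda(\Lambda_F,M)=\Tor_i(M)$ for a $\Lambda$-module $M$, and
\begin{equation}\label{flat}
\Tor_i^\Lambda(\Lambda_F,\Lambda\otimes_{\Lambda(N_0)}A)=\Tor_i^{\Lambda(N_0)}(\Lambda_F,A)=\Lambda_F\otimes_{\Lambda(\Zp)}\Tor_i(A).
\end{equation}

\subsection{The functors $D^i$}

Let $V$ be a smooth $o$-torsion representation of $P$. A $P_+$-subrepresentation $M\subseteq V$ is \emph{generating} if $PM=V$. Equivalently, every $v\in V$ has a translate $tv\in M$ with $t\in T_+$. One puts $D(V)=\varinjlim_MM^*$, where $M$ runs over the generating subrepresentations and $*$ is the Pontryagin dual.

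By \cite{SV} \S4, $V$ has a functorial resolution $\mathcal I_\bullet(V)$ by representations compactly induced from $P_0$, such that $V\mapsto RD(V):=D(\mathcal I_\bullet(V))$ is an exact contravariant functor to complexes of \'etale $\Lambda(P_+)$-modules. Any other resolution by such representations gives a quasi-isomorphic complex (\cite{SV} Cor.\ 4.4; compare both with the double complex obtained by resolving each term functorially). Put
\begin{gather*}
D^i(V)=h^i(RD(V)),\qquad D^i_\ell(V)=\Lambda\otimes_{\Lambda(N_0)}D^i(V),\\
D^i_F(V)=h^i\bigl(\Lambda_F\otimes^{\mathbb L}_{\Lambda(N_0)}RD(V)\bigr)\qquad(i\in\mathbb Z).
\end{gather*}
All three are $\delta$-functors, and we call the last one the \emph{derived reduction}. Since $\varphi$ is flat on both rings and commutes with $\ell$, the $D^i_F(V)$ are \'etale $(\varphi,\Gamma)$-modules over $\Lambda_F$.

\section{Exactness of reduction on weakly complete modules}\label{sec3}

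\subsection{Weakly complete modules}

Let $x$ be an endomorphism of an abelian group $A$, and let $S$ be the shift $(a_n)_n\mapsto(a_{n+1})_n$ on $A^{\NN}$. We call $A$ \emph{$x$-complete} if $1-xS$ is bijective on $A^\NN$. This is the usual notion of derived completeness (\cite{St}, Tag 091N). We recall the properties we need.

\begin{lem}\label{compl}
\begin{enumerate}[$(i)$]
\item If $x$ is nilpotent on $A$, then $A$ is $x$-complete. The property passes to products, and to kernels, cokernels, extensions and projective limits along maps commuting with $x$.
\item If $A$ is $x$-complete and $xA=A$, then $A=0$.
\item If $A$ is $x$-complete and $\Theta\colon A\to A$ commutes with $x$, then $1-x\Theta$ is bijective.
\end{enumerate}
\end{lem}
\begin{proof}
Part $(i)$ holds because $A\mapsto A^\NN$ is exact and commutes with products. If $xA=A$, then every element of $A$ is the first term of a sequence in $\Ker(1-xS)$, which gives $(ii)$. In $(iii)$ the kernel and the cokernel are $x$-complete and $x$ is surjective on both, so they vanish by $(ii)$.
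\end{proof}

We call a $\Lambda$-module \emph{weakly complete} if it is $p$-complete and $(h-1)$-complete for every $h\in N_1$. By Lemma \ref{compl} these modules are stable under kernels, cokernels and extensions. They include every projective limit of modules killed by powers of the maximal ideal. In particular they include all pseudocompact modules, and so all finitely generated ones.

\subsection{Main result}

In place of the filtration argument of \cite{Z1} we use \'etaleness to write invariant vectors as norms.

\begin{lem}\label{norm}
Let $M$ be \'etale, $j<d$, $n\geq0$ and $g=z_{j+1}^{p^n}$. Every $m\in M_{Z_j}$ fixed by $g$ has the form $(1+g+\dots+g^{p-1})m'$ with $m'\in M_{Z_j}$ fixed by $g^p$.
\end{lem}
\begin{proof}
Choose an open normal subgroup $U$ of $N_0$ which contains $Z_j$ but not $g$, and choose $r$ with $\varphi^rN_0\varphi^{-r}\subseteq U$. Grouping the terms of \eqref{dec} gives $M=\bigoplus_{c\in N_0/U}M[c]$ with $uM[c]=M[uc]$ for $u\in N_0$. Each $M[c]$ is stable under $Z_j$, so the decomposition descends to $M_{Z_j}$.

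The orbits of $g$ on $N_0/U$ have length divisible by $p$. Hence $M_{Z_j}=\bigoplus_{a=0}^{p-1}g^aA$ for a subgroup $A$ stable under $g^p$. Write $m=\sum_ag^am_a$ with $m_a\in A$. The equation $gm=m$ says that all the $m_a$ are equal and fixed by $g^p$.
\end{proof}

\begin{thm}\label{main}
Let $M$ be a weakly complete \'etale module over $\Lambda$. Then $y_{j+1}$ is injective on $M_{Z_j}$ for all $j<d$, and
\[
\Tor_i^\Lambda(\Lambda_F,M)=0\qquad(i>0).
\]
In particular the reduction is exact on the abelian category of weakly complete \'etale modules.
\end{thm}
\begin{proof}
The module $M_{Z_{j+1}}$ is the cokernel of the $N_0$-equivariant endomorphism $y_{j+1}$ of $M_{Z_j}$. By induction all $M_{Z_j}$ are $p$-complete and $(h-1)$-complete for $h\in N_1$.

Put $y=y_{j+1}$, and let $m_0\in M_{Z_j}$ be killed by $y$. Applying Lemma \ref{norm} repeatedly we find $m_n\in M_{Z_j}$ with
\[
m_n=\Bigl(\sum_{i=0}^{p-1}z_{j+1}^{ip^n}\Bigr)m_{n+1}=(p+ya_n)m_{n+1},\qquad a_n\in\mathbb Z[y].
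\]
Let $a$ be the endomorphism of $(M_{Z_j})^\NN$ which is $a_n$ in the $n$-th coordinate. The sequence $\underline m=(m_n)_n$ satisfies $(1-pS)\underline m=yaS\underline m$, and $1-pS$ is bijective. So $\underline m=y\Theta\underline m$, where $\Theta=(1-pS)^{-1}aS$ commutes with $y$. As $(M_{Z_j})^\NN$ is $y$-complete, Lemma \ref{compl}$(iii)$ gives $\underline m=0$. Hence $m_0=0$, and we conclude by \ref{series}(a).
\end{proof}

\subsection{An equivalence of categories}

Let $H_n$ be the closed subgroup of $N_1$ generated by the $p^n$-th powers. These subgroups are normal in $N_0$, stable under $\varphi$ and $\Gamma$, and form a basis of open neighbourhoods of $1$ in $N_1$. Put $J_n=J(H_n)$. For an \'etale module $D$ over $\Lambda_F$ define
\[
\MM(D)=\varprojlim_n\ \Lambda/J_n\otimes_{\iota,\Lambda_F}D.
\]
This is a completed form of the quasi-inverse used in \cite{SVZ}.

\begin{lem}\label{section}
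We have $\Lambda/J_n=\bigoplus_{h\in N_1/H_n}h\,\iota(\Lambda_F)$. For every \'etale $\Lambda$-module $M$, the completion $\widehat M=\varprojlim_nM/J_nM$ is \'etale and naturally isomorphic to $\MM(\DD(M))$.
\end{lem}
\begin{proof}
Fix $n$ and put $U=H_n\iota(\Zp)$. Take $r$ so large that $\varphi^rN_0\varphi^{-r}\subseteq U$. Let $Y$ be the sum of the terms of \eqref{dec} with $u\in U$. It is stable under $H_n$, and $M=\bigoplus_{h\in N_1/H_n}hY$. Therefore the image $D_n$ of $Y$ in $M/J_nM$ maps bijectively onto $\DD(M)$, and
\[
M/J_nM=\bigoplus_{h\in N_1/H_n}hD_n.
\]
Now $D_n$ is the image of $\sum_{a=0}^{p^r-1}\iota(a)\varphi^r(M)=\iota(\Lambda_F)\varphi^r(M)$. This image can only shrink as $r$ grows, and it always maps bijectively onto $\DD(M)$, so it is independent of $r$. It follows that $D_n$ is stable under $\iota(\Lambda_F)$, $\varphi$ and $\Gamma$, is functorial in $M$, and is the image of $D_{n+1}$.

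For $M=\Lambda$ the module $D_n$ contains $\iota(\Lambda_F)$, hence equals it. This is the first assertion. For general $M$ we obtain compatible isomorphisms $\Lambda/J_n\otimes_\iota\DD(M)\cong M/J_nM$.

It remains to see that $\widehat M$ is \'etale. With $u$ running over representatives of $N_0/\varphi N_0\varphi^{-1}$ we have
\[
J_mM\subseteq\bigoplus_uu\varphi(J_nM)\subseteq J_nM\qquad\text{whenever }H_m\subseteq\varphi H_n\varphi^{-1}.
\]
For the first inclusion note that $(h-1)u\varphi(x)=u\varphi((h'-1)x)$, where $h'=\varphi^{-1}u^{-1}hu\varphi\in H_n$ for $h\in H_m$. So the bijection $(x_u)_u\mapsto\sum_uu\varphi(x_u)$ passes to the completions.
\end{proof}

\begin{thm}\label{equiv}
The functors $\DD$ and $\MM$ are quasi-inverse equivalences between weakly complete \'etale modules over $\Lambda$ and $p$-complete \'etale modules over $\Lambda_F$.
\end{thm}
\begin{proof}
We saw in the proof of Theorem \ref{main} that $\DD(M)=M_{Z_d}$ is $p$-complete if $M$ is weakly complete. Conversely, let $D$ be $p$-complete and \'etale.

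\emph{The module $\MM(D)$ is \'etale and weakly complete.} It is the completion of the \'etale module $\Lambda\otimes_\iota D$, so it is \'etale. The group $A=\Lambda/J_n\otimes_\iota D$ is a finite sum of copies of $D$, so it is $p$-complete. Let $x=h-1$ with $h\in N_1$. Since $h$ acts on $A$ with $p$-power order, $x^e=px'$ on $A$ for some $e\geq1$ and some $x'\in\mathbb Z[h]$. By Lemma \ref{compl}$(iii)$, $1-x^eS^e$ is bijective on $A^\NN$, hence so is its factor $1-xS$. Now pass to the limit over $n$.

\emph{The natural map $\DD(\MM(D))\to D$ is bijective.} Let $C=C^\infty(N_1,\mathbb Z)$, a free abelian group. By Lemma \ref{section}, $\MM(D)=\Hom_{\mathbb Z}(C,D)$ as an $N_1$-module, and our map is evaluation at the constant function $1$. It is split by $D\to\MM(D)$, $m\mapsto1\otimes m$. So its kernel $L$ is $p$-complete, and $L/pL$ is the kernel of
\[
\Hom(C/pC,D/pD)_{N_1}\to D/pD.
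\]
This kernel is zero, as we see by applying $\Hom(-,D/pD)$ to the exact sequence of vector spaces $0\to\mathbb F_p\to C/pC\to(C/pC)^d$, in which the last map is $(z_j^{-1}-1)_j$. Hence $L=0$.

\emph{The natural map $M\to\widehat M=\MM(\DD(M))$ is bijective for weakly complete \'etale $M$.} By the previous step it becomes bijective after reduction. By Theorem \ref{main}, its kernel and its cokernel are weakly complete \'etale modules $Q$ with $Q_{Z_d}=0$. By Lemma \ref{compl}$(ii)$, $Q_{Z_{j+1}}=0$ implies $Q_{Z_j}=0$. Hence $Q=0$.
\end{proof}

\begin{rem}
The category in Theorem \ref{equiv} cannot be enlarged. Suppose that $M$ is \'etale with $p$-complete reduction, but is not weakly complete. Then $M\to\widehat M$ is not an isomorphism, although its reduction is one.
\end{rem}

\subsection{Failure on arbitrary \'etale modules}

The following example is modelled on the localizations that occur among Lyubeznik's $F$-modules \cite{Ly}.

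\begin{pro}\label{false}
If $\dim N>1$, the reduction is not exact on the category of all \'etale $(\varphi,\Gamma)$-modules over $\Lambda$.
\end{pro}
\begin{proof}
The element $y=y_1$ is central in $M=\Lambda/\pi\Lambda$, and it is regular by Theorem \ref{main}. By the construction of $Z_1$ there is an $e\geq1$ with $\xi(a)z_1\xi(a)^{-1}=z_1^{a^e}$ for $a\in\Zp\setminus\{0\}$. So in $M$ we have $\varphi(y)=y^{p^e}$, and $\Gamma$ multiplies $y$ by units. Thus $M\hookrightarrow M[y^{-1}]$ is an injection of \'etale $(\varphi,\Gamma)$-modules. Its reduction is $k((X))\to0$.
\end{proof}

\section{Principal series}\label{sec4}

For $w$ in the Weyl group put $\Phi''=\Phi^+\cap w\Phi^+$ and $\Phi'=\Phi^+\setminus\Phi''$. Let $N''$ and $N'$ be the corresponding subgroups of $N$, so that multiplication $N''\times N'\to N$ is a homeomorphism. Let $V(w)=C_c^\infty(N/N',k)$, with $N$ acting by translation and $T$ by conjugation. The open Bruhat cell corresponds to $w=1$.

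Let $\mathcal C$ be the category of smooth $o$-torsion representations of $P$ having a finite filtration with graded pieces $V(w)\otimes\chi$, where $\chi\colon T\to k^\times$ is a smooth character. The Bruhat filtration of a principal series $\Ind_P^G\chi$ has one such piece for each $w$ (\cite{SV} \S12).

These pieces are irreducible. Indeed, a nonzero subrepresentation of $C_c^\infty(N'',k)$ contains a nonzero function supported on a large compact open subgroup of $N''$ and invariant under it, and the $N''T$-translates of such a function span the whole space. So $\mathcal C$ contains every representation of $G$ of finite length whose constituents are subquotients of principal series. Twisting by $\chi$ does not change $RD$ as a complex of $\Lambda(N_0)$-modules, so we may ignore it.

\subsection{A Koszul resolution}

The presentation below by Hecke operators is a version for $P$ of the presentation of principal series used in \cite{O}.

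Write $\overline T=T/T_0$ additively and put $\la\gamma,t\ra=v_p(\gamma(t))$. Call $t$ \emph{dominant} if it comes from $T_+$. Put $N(t)=tN_0t^{-1}$, $N'(t)=N'\cap N(t)$ and $N''(t)=N''\cap N(t)$. Then
\[
F=\ind_{P_0}^P(k)=\bigoplus_{t\in\overline T}F(t),
\]
where $F(t)$ has the basis $[n,t]=ntP_0$, $n\in N/N(t)$. For dominant $t$ let $F_0(t)\cong k[N_0/N(t)]$ be the span of the $[n,t]$ with $n\in N_0$.

Fix $w$. As the centre of $G$ is connected, $\overline T$ has a basis $u_1,\dots,u_s$ in which $u_1,\dots,u_r$ are dual to $w\Delta$ and the remaining elements are central. Thus $\la\gamma,u_i\ra\geq0$ for $\gamma\in\Phi''$ and $\la\gamma,u_i\ra\leq0$ for $\gamma\in\Phi'$. For $u=\sum_iu_i$ these inequalities are strict. Put
\[
\tau_i[n,t]=\sum_{m\in N''(t)/N''(t+u_i)}[nm,t+u_i].
\]
The index set equals $N(t)/(N(t)\cap N(t+u_i))$, so $\tau_i$ is a well-defined $P$-endomorphism of $F$. The $\tau_i$ commute, since $\tau_i\tau_j$ is given by the same formula with $u_i+u_j$ in place of $u_i$.

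For a module $A$ over $k[\tau_1,\dots,\tau_s]$, let $K(A)=\bigoplus_{I\subseteq\{1,\dots,s\}}Ae_I$ be the Koszul complex of the operators $\tau_i-1$.

\begin{lem}\label{koszul}
The complex $K(F)$ is a resolution of $V(w)$.
\end{lem}
\begin{proof}
Let $A$ be any $\overline T$-graded module on which $\tau_i$ has degree $u_i$. The $\tau_i$ act trivially on the homology of $K(A)$, so we may invert them. Then $A$ becomes a graded, hence free, module over the ring of Laurent polynomials. Therefore $K(A)$ has homology only in degree $0$, where it is $\varinjlim_tA(t)$.

Send $[n,t]$ to the characteristic function of $nN(t)N'/N'=nN''(t)N'/N'$. This map is $P$-equivariant and compatible with the $\tau_i$. Let $F''(t)$ be the span of the $[n,t]$ with $n\in N''$. It is mapped isomorphically onto $C_c(N''/N''(t),k)$, so $\varinjlim F''(t)\cong V(w)$. Finally, for any $n\in N$ the $N'$-components of the compact set $nN''(t)$ lie in $N'(t+ju)$ for large $j$. Hence $(\tau_1\cdots\tau_s)^j[n,t]\in F''(t+ju)$, and $\varinjlim F''(t)=\varinjlim F(t)$.
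\end{proof}

Put $\Delta'=\Delta\cap\Phi'$, $\Delta''=\Delta\cap\Phi''$ and $u_I=\sum_{i\in I}u_i$. For $c\geq0$ define
\begin{gather*}
\overline T_I(c)=\{t\mid\la\alpha,t\ra\geq c\text{ for }\alpha\in\Delta'',\ \la\alpha,t+u_I\ra\geq c\text{ for }\alpha\in\Delta'\},\\
C(c)=\bigoplus_I\bigoplus_{t\in\overline T_I(c)}F_0(t)e_I.
\end{gather*}
If $t\in\overline T_I(c)$ and $i\in I$, then $t$ and $t+u_i$ lie in $\overline T_{I\setminus\{i\}}(c)$. So $C(c)$ is a subcomplex of $K(F)$. Each $\overline T_I(c)$ is a translate of the dominant cone, so the terms of $C(c)$ are generating $P_+$-subrepresentations. As $c$ grows they are cofinal, because any generating subrepresentation of $F$ contains $P_+[1,t]$ for some dominant $t$. Hence
\begin{equation}\label{RD}
RD(V(w))\simeq\varinjlim_cC(c)^*,\qquad D^i(V(w))=\varinjlim_cH_i(C(c))^*.
\end{equation}

\begin{pro}\label{vanish}
We have $D^0(V(1))\cong\Omega(N_0)$. Moreover, $D^i(V(w))=0$ for all $i>0$ in each of the following cases: $w=1$; $w$ is the longest element $w_0$; $G=\GL_3(\Qp)$.
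\end{pro}
\begin{proof}
If $w=1$, then $C(c)$ is the Koszul complex of a graded module. By the proof of Lemma \ref{koszul} it resolves $C^\infty(N_0,k)$, for every $c$. This settles the case $w=1$.

The central $\tau_i$ identify $F_0(t)$ with $F_0(t+u_i)$. Up to quasi-isomorphism we may therefore take $t\in\mathbb Z^\Delta$ and $I\subseteq\{1,\dots,r\}$.

Let $w=w_0$. Number the simple roots so that $\la\alpha_j,u_i\ra=-\delta_{ij}$, and filter $C(c)$ by $\sum_j\la\alpha_j,t\ra$. The $\tau_i$ vanish on the associated graded complex. Its summand at $t$ is the Koszul complex of the operators $-1$, indexed by those $i$ with $\la\alpha_i,t\ra>c$. This is acyclic unless $t=(c,\dots,c)$, in which case it sits in degree $0$.

Let $G=\GL_3(\Qp)$ and $\Delta=\{\alpha,\beta\}$. Write $t=(a,b)=(\la\alpha,t\ra,\la\beta,t\ra)$. Up to exchanging $\alpha$ and $\beta$, two cases remain. In both we filter $C(c)$ by $a$, and we put $A_a=\bigoplus_{b\geq c}F_0(a,b)$.

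\emph{Case $u_1=(-1,1)$, $u_2=(0,1)$.} The graded pieces with $a>c$ are acyclic, since $\tau_1-1$ acts on them as $-1$. What remains is the injective map $\tau_2-1\colon A_c\to A_c$.

\emph{Case $u_1=(-1,0)$, $u_2=(-1,1)$.} Here $N''=N_\beta$, and $\overline T_I(c)$ is given by $a\geq c+|I|$, $b\geq c$. The graded pieces with $a\geq c+2$ are acyclic. What remains is
\[
A_{c+1}e_1\oplus A_{c+1}e_2\to A_{c+1}\oplus A_c,\qquad x_1e_1+x_2e_2\mapsto(-x_1-x_2,\ \tau_1x_1+\tau_2x_2).
\]
So $H_2(C(c))=0$, and $H_1(C(c))$ consists of the cycles $x(e_1-e_2)$ with $x\in A_{c+1}$ and $\tau_1x=\tau_2x$.

Define $\rho\colon F_0(a-1,b+1)\to F_0(a-1,b)$ as follows. It sends $[n,(a-1,b+1)]$ to $[n,(a-1,b)]$ if the $\beta$-coordinate of $n$ is congruent modulo $p^{b+1}$ to one of $0,\dots,p^b-1$, and to $0$ otherwise. Then $\tau_1=\rho\tau_2$ on $F_0(a,b)$. If $\tau_1x=\tau_2x$, then the component of $x$ with the largest $b$ is killed by $\tau_2$, and hence by $\tau_1$. By induction $\tau_1x=\tau_2x=0$. But then $x(e_1-e_2)$ is the boundary of $xe_{\{1,2\}}\in C(c-1)$. So the maps $H_1(C(c))\to H_1(C(c-1))$ vanish, and \eqref{RD} applies.
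\end{proof}

\subsection{Exactness}

\begin{lem}\label{wall}
Let $c'\geq0$, and let $(t_j)_j$ be a family of dominant elements with $\min_{\alpha\in\Delta}\la\alpha,t_j\ra\leq c'$ for all $j$. Then $\Tor_i^{\Lambda(N_0)}(\Lambda_F,\prod_jF_0(t_j)^*)=0$ for all $i\geq0$.
\end{lem}
\begin{proof}
Let $t=t_j$. We have $F_0(t)^*\cong\Lambda(N_0)\otimes_{\Lambda(N(t))}k$, so $\Tor_i(F_0(t)^*)=\Tor_i^{\Lambda(N(t))}(\Lambda(\Zp),k)$. The index of $\ell(N(t))$ in $\Zp$ is at most $p^{c'}$. By \ref{series}(c), this $\Tor$-group has dimension at most $e=2^dp^{c'}$, so it is killed by $X^e$. As $\Lambda(N_0)$ is noetherian, $\Tor_i$ commutes with products. Hence $X^e$ kills $\Tor_i(\prod_jF_0(t_j)^*)$, and the lemma follows from \eqref{flat}.
\end{proof}

\begin{thm}\label{derived}
Let $V\in\mathcal C$. Then $D^i_F(V)=0$ for $i\neq0$. The length of $D^0_F(V)$ over $\Lambda_F$ is finite, and equals the number of constituents of $V$ of the form $V(1)\otimes\chi$. In particular $D^0_F$ is an exact functor from $\mathcal C$ to finitely generated \'etale $(\varphi,\Gamma)$-modules over $\Lambda_F$.
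\end{thm}
\begin{proof}
By the long exact sequence we may assume $V=V(w)$. For $w=1$, Proposition \ref{vanish} shows that the derived reduction is $\Lambda_F\otimes^{\mathbb L}\Omega(N_0)=k((X))$.

Let $w\neq1$, so that $\Delta'\neq\emptyset$. Fix $c$, and choose $c'$ with $c'+\la\alpha,u_I\ra\geq c$ for all $\alpha\in\Delta'$ and all $I$. Let $Q$ be the sum of the $F_0(t)$ with $\la\alpha,t\ra\geq c$ for $\alpha\in\Delta''$ and $\la\alpha,t\ra\geq c'$ for $\alpha\in\Delta'$. Let $\tau_i$ act on $Q$ by the old formula, except that it is zero on $F_0(t)$ when $t+u_i$ leaves this region. No $u_i$ increases $\la\alpha,t\ra$ for $\alpha\in\Delta'$. Hence these operators commute, and the projection $C(c)\to K(Q)$ is a surjective map of complexes.

Pick $\alpha\in\Delta'$ and $i$ with $\la\alpha,u_i\ra<0$. Then $\tau_i$ is locally nilpotent on $Q$. So $\tau_i-1$ is bijective, and $K(Q)$ is acyclic. Thus $C(c)$ is quasi-isomorphic to the kernel $B$ of the projection. The terms of the bounded complex $B$ are sums of modules $F_0(t)$ with $\la\alpha,t\ra<c'$ for some $\alpha\in\Delta'$. By Lemma \ref{wall},
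\[
\Lambda_F\otimes^{\mathbb L}C(c)^*\simeq\Lambda_F\otimes^{\mathbb L}B^*\simeq0.
\]
Now pass to the limit in \eqref{RD}.
\end{proof}

\begin{cor}\label{gl3}
Let $G=\GL_3(\Qp)$ and $V\in\mathcal C$. For $i>0$ we have $D^i(V)=0$ and $\Tor_i^\Lambda(\Lambda_F,D^0_\ell(V))=0$. The functor $V\mapsto\DD(D^0_\ell(V))$ is exact on $\mathcal C$ and takes finitely generated values.
\end{cor}
\begin{proof}
By Proposition \ref{vanish} and the long exact sequence, $RD(V)\simeq D^0(V)$. So $\Tor_i^\Lambda(\Lambda_F,D^0_\ell(V))=D_F^{-i}(V)$ by \eqref{flat}, and Theorem \ref{derived} applies.
\end{proof}

\subsection{Failure of finite generation}

In this subsection $G=\GL_{m+1}(\Qp)$ with $m\geq2$, the group $P$ is upper triangular, and $N_0=N(\Zp)$. We write $N_0=U_0\rtimes L_0$. Here $U_0=\Zp^m$ is the last column, with basis $\varepsilon_1,\dots,\varepsilon_m$, and $L_0$ is the upper unitriangular subgroup of $\GL_m(\Zp)$. The group $N_0$ acts on $N_0/L_0=U_0$ by affine maps. So it acts on
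\[
R=\Omega(U_0)=k[[Y_1,\dots,Y_m]],
\]
in which the Dirac measure at $v\in U_0$ is $\delta_v=\prod_i(1+Y_i)^{v_i}$.

The substitution argument in the next lemma is of the kind used by Chai \cite{Ch}.

\begin{lem}\label{faithful}
If $\sigma\in\Omega(N_0)$ kills $\delta_v\in R$ for all $v\in\NN^m$, then $\sigma=0$.
\end{lem}
\begin{proof}
View $\sigma$ as a measure in the coordinates $(x_i,g_{ij})_{i<j\leq m}$ of $xg\in U_0L_0$. It is determined by the power series
\[
\hat\sigma(Y,W)=\int\prod_i(1+Y_i)^{x_i}\prod_{i<j}(1+W_{ij})^{g_{ij}}\,d\sigma.
\]
Let $v=(q_1,\dots,q_m)$ consist of powers of $p$. Then $\sigma\cdot\delta_v=\int\delta_{x+gv}\,d\sigma$ is $\delta_v$ times the value of $\hat\sigma$ at $W_{ij}=Y_i^{q_j}$. We make these substitutions for one $j$ at a time.

It suffices to prove the following. Let $\theta(Y',W_1,\dots,W_l)$ be a nonzero power series, where the variables $Y'$ include $Y_1,\dots,Y_l$. Then $\theta(Y',Y_1^q,\dots,Y_l^q)\neq0$ for large $q$. Let $\mu$ be the least $W$-degree of a monomial of $\theta$, and let $e$ be the least $Y'$-degree among the monomials of $W$-degree $\mu$. For $q>e$, only the monomials of bidegree $(e,\mu)$ contribute to degree $e+\mu q$ after the substitution. They remain distinct, so the result is nonzero.
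\end{proof}

\begin{thm}\label{big}
Let $V=\Ind_P^G\chi$ be a principal series of $\GL_{m+1}(\Qp)$ over $k$, with $m\geq2$. Then $D^0(V)$ contains a free $\Omega(N_0)$-module of infinite rank. In particular $D^0_\ell(V)$ is not finitely generated over $\Lambda$.
\end{thm}
\begin{proof}
The second assertion follows from the first, since $\Lambda$ is noetherian and flat over $\Lambda(N_0)$.

\emph{Step 1: reduction to one cell.} Let $\beta$ be the simple root with $N_\beta=\Qp\varepsilon_m$, and let $w=s_\beta w_0$. Then $\Phi''=\{\beta\}$ and $\beta\in w\Delta$. Restriction of functions to $P\cup Ps_\beta P$ gives a quotient $\overline V$ of $V$. It is an extension of a twist of $V(w_0)$ by a twist of $V(w)$. So $D^0(\overline V)\subseteq D^0(V)$, and $D^0(\overline V)\to D^0(V(w))$ is surjective, because $D^1(V(w_0))=0$. All these modules are killed by $\pi$. It therefore suffices to find the free module inside $D^0(V(w))$.

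\emph{Step 2: a compact submodule.} Let $\mathcal K$ be the $\Omega(N_0)$-module of sequences of functions $f_b\colon U_0/p^bU_0\to k$, $b\geq0$, such that
\begin{equation}\label{lines}
\sum_{j=0}^{p-1}f_{b+1}(x+jp^bg\varepsilon_m)=f_b(x)\qquad\text{for all }x\in U_0,\ g\in L_0.
\end{equation}
For dominant $t$ with $b=\la\beta,t\ra$ we have $N(t)\subseteq(p^bU_0)L_0$. So $[xg,t]\mapsto f_b(x)$ is a well-defined linear form on $C(0)_0$. It vanishes on the image of $C(0)_1$. Indeed, $\la\beta,u_i\ra$ is $0$ or $1$; in the first case the relation for $\tau_i-1$ is trivial, and in the second it is \eqref{lines}. If the form vanishes on some $C(c)_0$, then $f_b=0$ for $b\geq c$, and hence for all $b$ by \eqref{lines}. So \eqref{RD} gives an injection $\mathcal K\hookrightarrow D^0(V(w))$.

\emph{Step 3: elements fixed by $L_0$.} Identify the functions on $U_0/p^bU_0$ with $R/(Y_1^{p^b},\dots,Y_m^{p^b})$. For $c\geq1$ define $\eta_c=(\eta_{c,b})_b$ by $\eta_{c,b}=0$ for $b\leq c$, and
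\[
\eta_{c,b}=Y_m^{p^c}\prod_{i<m}Y_i^{p^b-p^c}\qquad(b>c).
\]
As a function, $\eta_{c,b}$ is supported on $p^cU_0$. There it takes the value $1$ if $x_m\equiv p^c$, the value $-1$ if $x_m\equiv0$ modulo $p^b$, and $0$ otherwise. Every $g\in L_0$ preserves $p^cU_0$ and the last coordinate. It follows that $\eta_c$ satisfies \eqref{lines} and is fixed by $L_0$. Thus $\sigma\lambda\eta_c=(\sigma\cdot\lambda)\eta_c$ for $\sigma\in\Omega(N_0)$ and $\lambda\in R$. Any series $\sum_c\lambda_c\eta_c$ with $\lambda_c\in R$ is a finite sum at each level $b$, so it defines an element of $\mathcal K$.

We claim that
\begin{equation}\label{sep}
\sum_c\lambda_c\eta_c=0\quad\text{implies}\quad\lambda_c\to0\text{ in }R.
\end{equation}
Put $q=p^c$. Take the component of level $c+1$ and multiply it by $Y_1^{q/p}$. Since $m\geq2$, this kills the terms of index less than $c$. We are left with $\lambda_cY_1^{q/p}\eta_{c,c+1}=0$, that is,
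\[
\lambda_c\in(Y_1^{q-q/p},Y_2^q,\dots,Y_{m-1}^q,Y_m^{pq-q}).
\]
This proves \eqref{sep}.

\emph{Step 4: a free family.} Choose a sequence $(j(c),v(c))_{c\geq1}$ in $\NN\times\NN^m$ which takes every value infinitely often. Put
\[
f^{(j)}=\sum_{c\,:\,j(c)=j}\delta_{v(c)}\eta_c\in\mathcal K.
\]
Suppose that $\sum_j\sigma_jf^{(j)}=0$, with $\sigma_j\in\Omega(N_0)$ almost all zero. By \eqref{sep}, $\sigma_{j(c)}\cdot\delta_{v(c)}$ tends to $0$. Each $\sigma_j\cdot\delta_v$ occurs infinitely often in this sequence, so it is zero. By Lemma \ref{faithful} all $\sigma_j$ vanish.
\end{proof}

\begin{rem}
Let $V$ be a principal series of $\GL_3(\Qp)$. By Corollary \ref{gl3}, the reduction $D$ of $D^0_\ell(V)$ is one-dimensional over $k((X))$. By Lemma \ref{section} and Theorem \ref{equiv}, the completion of $D^0_\ell(V)$ is the cyclic module $\MM(D)=\Lambda\otimes_\iota D$. So $D^0_\ell(V)$ is not weakly complete, and in particular not pseudocompact. Finite generation does hold after completion.
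\end{rem}

\subsection{Representations of infinite length}

Let $G$ be general again, with $d\geq1$. Let $T$ act on $A=C^\infty(T_0,k)$ by translation, through a retraction $T\to T_0$. The representation $V=\Ind_P^GA$ is admissible, and it is a union of representations in $\mathcal C$.

\begin{pro}\label{infinite}
For this $V$ we have $\Tor_d^\Lambda(\Lambda_F,D^0_\ell(V))\neq0$.
\end{pro}
\begin{proof}
The surjection $V\to A$ gives $D^0(A)\subseteq D^0(V)$. By \ref{series}(b) and \eqref{flat}, it suffices to find $f\in D^0(A)^{N_1}$ which is not killed by any power of $X$.

Write $A$ as the union of finite-dimensional subrepresentations $A_0\subsetneq A_1\subsetneq\cdots$. Choose linear forms $\lambda_j$ on $A$ which vanish on $A_j$ but not on $A_{j+1}$. Let $g_j$ be the characteristic function of $p^j\Zp$, and put $\mu(t)=\min_{\alpha\in\Delta}\la\alpha,t\ra$. We begin a resolution of $A$ with the map $\ind_{P_0}^PA=F\otimes A\to A$, $[n,t]\otimes a\mapsto a$. On the generating subrepresentation $\bigoplus_{t\text{ dominant}}F_0(t)\otimes A_{\mu(t)}$ define
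\[
f([n,t]\otimes a)=\sum_jg_j(\ell(n))\lambda_j(a).
\]
Only the terms with $j<\mu(t)$ contribute, and $\ell(N(t))=p^{\mu(t)}\Zp$. So $f$ is well defined, and it is fixed by $N_1$.

The kernel of $F\otimes A\to A$ is spanned by the elements $\kappa=([n,t]-[n',t'])\otimes a$. Suppose $a\in A_j$. If $\mu(t_1)$ is large, conjugation by any element of $t_1T_+$ moves $n$ and $n'$ into $N_0\cap\ell^{-1}(p^j\Zp)$. Hence $f$ vanishes on $P_+t_1\kappa$. So $f$ vanishes on a generating subrepresentation of the next term of the resolution, that is, $f\in D^0(A)$.

Given $e\geq0$, let $j$ be minimal with $e<p^j$. Then $X^eg_i=0$ for $i<j$, and $X^eg_j\neq0$. For $a\in A_{j+1}$ and $\mu(t)>j$ we get
\[
(X^ef)([n,t]\otimes a)=(X^eg_j)(\ell(n))\,\lambda_j(a),
\]
which is not identically zero. Every generating subrepresentation contains $F_0(t)\otimes A_{j+1}$ for some such $t$. Hence $X^ef\neq0$ in $D^0(A)$.
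\end{proof}

\begin{thebibliography}{SVZ}
\bibitem[Br]{Br} C. Breuil, Induction parabolique et $(\varphi,\Gamma)$-modules, \emph{Algebra Number Theory} \textbf{9} (2015), 2241--2291.
\bibitem[Ch]{Ch} C.-L. Chai, A rigidity result for $p$-divisible formal groups, \emph{Asian J. Math.} \textbf{12} (2008), 193--202.
\bibitem[E]{E} M. Erd\'elyi, On the Schneider--Vigneras functor for principal series, arXiv:1409.8045.
\bibitem[EZ]{EZ} M. Erd\'elyi, G. Z\'abr\'adi, Links between generalized Montr\'eal-functors, arXiv:1412.5778.
\bibitem[JZ]{JZ} G. Jakov\'ac, G. Z\'abr\'adi, Finiteness properties of generalized Montr\'eal functors with applications to mod $p$ representations of $\GL_n(\Qp)$, arXiv:2501.18396.
\bibitem[Ki]{Ki} D. Kiyohara, Formal groups and $(\varphi,\Gamma)$-modules, arXiv:2609.31608.
\bibitem[Ly]{Ly} G. Lyubeznik, $F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$, \emph{J. reine angew. Math.} \textbf{491} (1997), 65--130.
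\bibitem[Mo]{Mo} M. Mornev, Tannakian properties of unit Frobenius-modules, arXiv:1507.08517.
\bibitem[O]{O} R. Ollivier, Resolutions for principal series representations of $p$-adic $\GL_n$, arXiv:1408.3679.
\bibitem[SVe]{SVe} P. Schneider, O. Venjakob, Localizations and completions of skew power series rings, \emph{Amer. J. Math.} \textbf{132} (2010), 1--36.
\bibitem[SV]{SV} P. Schneider, M.-F. Vign\'eras, A functor from smooth $o$-torsion representations to $(\varphi,\Gamma)$-modules, in \emph{On certain $L$-functions}, Clay Math. Proc. \textbf{13} (2011), 525--601.
\bibitem[SVZ]{SVZ} P. Schneider, M.-F. Vign\'eras, G. Z\'abr\'adi, From \'etale $P_+$-representations to $G$-equivariant sheaves on $G/P$, arXiv:1206.1125.
\bibitem[St]{St} The Stacks Project, \emph{More on Algebra}, section ``Derived completion''.
\bibitem[Z1]{Z1} G. Z\'abr\'adi, Exactness of the reduction on \'etale modules, arXiv:1006.5808.
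\bibitem[Z2]{Z2} G. Z\'abr\'adi, $(\varphi,\Gamma)$-modules over noncommutative overconvergent and Robba rings, arXiv:1208.3347.
\end{thebibliography}
\end{document}
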